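\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\parskip=\smallskipamount

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\La}{\Lambda}
\newcommand{\Lo}{\Lambda_0}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\aA}{\mathcal{A}}
\newcommand{\aC}{\mathcal{C}}
\newcommand{\aF}{\mathcal{F}}
\newcommand{\aH}{\mathcal{H}}
\newcommand{\aO}{\mathcal{O}}
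\newcommand{\aS}{\mathcal{S}}
\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\spe}{\mathrm{sp}}
\newcommand{\tm}{\widetilde{m}}
\newcommand{\Comp}{\mathbf{C}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Hall algebras over the Novikov field]{Hall algebras over the Novikov field and the skein algebra of the closed torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Fukaya category of a closed symplectic manifold is linear over the Novikov field, which is infinite. We define its Hall algebra by counting with the Hrushovski--Kazhdan Euler characteristic, and we show that integration over bounding cochains makes Hall algebras functorial under compactification. For the closed torus we construct a homomorphism from the Hall algebra onto the HOMFLY-PT skein algebra. It identifies the skein algebra with the composition subalgebra modulo symplectic isotopy.
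\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Cooper and Samuelson \cite{CS} introduced Hall algebras of Fukaya categories in order to understand a coincidence between two algebras attached to the closed torus. Their construction needs a finite ground field, so it does not apply to the closed torus itself. This section recalls the problem and describes a solution.

\subsection{Hall algebras}
The product in a Hall algebra counts extensions. Over a finite field, a Dynkin quiver gives half of a quantum group \cite{Ringel}, and an elliptic curve gives the two-parameter elliptic Hall algebra of Burban and Schiffmann \cite{BS}. To\"en extended the construction to derived categories \cite{Toen}. Gorsky and Haiden extended it to periodic categories which are Calabi--Yau of odd dimension \cite{GH}.

Over an infinite field one can keep the varieties of extensions instead of counting their points. This leads to the motivic Hall algebras of Joyce and of Kontsevich and Soibelman \cite{Joyce,KS}. Versions for analytic stacks and for singular elliptic curves appear in \cite{Pog,Yan}.

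\subsection{Fukaya categories}
The Fukaya category of a surface with boundary can be defined over any field. Cooper and Samuelson found a skein relation between arcs in its Hall algebra. Haiden then constructed a homomorphism to this Hall algebra from a skein algebra of graded Legendrian links \cite{Haiden}.

On the closed torus, three curves bound infinitely many triangles, and compositions are theta series. They take values in the Novikov field $\La$. Homological mirror symmetry identifies the split-closed derived Fukaya category with the derived category of the Tate curve $E=\La^\times/T^\ZZ$ \cite{PZ,AS,LP}. More generally, the Fukaya category of a closed manifold $M$ is often studied as a curved deformation of the Fukaya category of a divisor complement $M\setminus D$ \cite{Seidel,PS}.

\subsection{Skein algebras}
The HOMFLY-PT skein algebra of a surface is spanned by framed oriented links in the thickened surface, modulo the relation $L_+-L_-=(v-v^{-1})L_0$ and a framing relation with parameter $a$. Put $\{n\}=v^n-v^{-n}$. Let $\Sk$ be the $\QQ(v)$-algebra with generators $P_\alpha$, for $\alpha\in\ZZ^2\setminus 0$, and relations
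\begin{equation}\label{skeq}
[P_\alpha,P_\beta]=\{\det(\alpha,\beta)\}\,P_{\alpha+\beta}.
\end{equation}
It is the enveloping algebra of a Lie algebra with basis $P_\alpha$. Morton and Samuelson proved that the skein algebra of the torus, with coefficients in $\CC(v)[a^{\pm1}]$, is obtained from $\Sk$ by extension of scalars \cite[Thm.~2]{MS}. For primitive $\alpha$, the element $P_\alpha$ is the simple closed curve of class $\alpha$. We call $\Sk$ the skein algebra of the torus.

By comparing presentations, they also identified this algebra with a specialization of the elliptic Hall algebra. They noted the resemblance to mirror symmetry, and that turning it into an argument looked difficult \cite[\S1.2]{MS}. The expectation that $\Sk$ should be the Hall algebra of the Fukaya category of the torus is the starting point of \cite[\S1.3]{CS}.

\subsection{Statements of results}
Hrushovski and Kazhdan attach to each definable subset $Z\subset\La^n$ an Euler characteristic \cite{HK}, from which one obtains a polynomial $\#Z\in\ZZ[v]$. For this count $\La$ has $q=v^2$ elements and an open disk has one. We use it in place of cardinality.

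\begin{introthm}[\ref{hallthm}]
Let $\aC$ be a proper $A_\infty$-category over $\La$ which is either $\ZZ$-graded, or $\ZZ/2$-graded and Calabi--Yau of odd dimension. The definable families of objects of $\aC$ span an associative $\QQ(v)$-algebra $\aH(\aC)$.
\end{introthm}

For Fukaya categories, the two cases correspond to $2c_1(M)=0$ and to $\dim_\RR M\equiv2\pmod 4$. This theorem adapts the constructions of \cite{KS,GH} and is the setting for our two main results.

Skein algebras are functorial when a puncture is filled in. Hall algebras are functorial for fully faithful functors, and nothing more was expected in \cite[\S2.1]{CS}. The first main result supplies the missing functoriality in every dimension.

\begin{introthm}[\ref{specthm}]
Let $\aA$ be a curved deformation over $\CC[[T]]$ of an $A_\infty$-category $\aA_0$, as in \S\ref{defsec}, with generic fibre $\aA_\La$. Sending a twisted complex to the integral of all its Maurer--Cartan lifts defines an algebra homomorphism
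\[ \spe:\aH(\aA_0)\longrightarrow\aH(\aA_\La). \]
\end{introthm}

For a relative Fukaya category, this is a homomorphism from the Hall algebra of $M\setminus D$ to that of $M$.

The second main result concerns the $\ZZ/2$-graded Fukaya category of the closed torus. A \emph{brane} is an oriented straight simple closed curve with a unitary local system of rank one. Let $\Comp\subset\aH$ be the span of the products of branes, in definable families. Let $J\subset\Comp$ be the ideal which allows each factor to be moved by a symplectic isotopy and to change its local system.

\begin{introthm}[\ref{pithm}, \ref{isothm}]
There is a surjective $SL_2(\ZZ)$-equivariant algebra homomorphism $\pi:\aH\to\Sk$ which takes every brane to its underlying curve. It induces an isomorphism
\[ \Comp/J\xrightarrow{\ \sim\ }\Sk. \]
\end{introthm}

The proof takes place on the Tate curve. It does not use the computation of the elliptic Hall algebra. The map $\pi$ counts flags of subsheaves, and the reason for the simple relations \eqref{skeq} is geometric. Sliding a curve along itself fixes it, but moves every curve of a different slope around a circle of parallel copies. That circle can be cut into $n$ congruent arcs for every $n$. So the number of flags which involve a different slope is divisible by every $n$, and vanishes.

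The same argument gives $\#E=0$. Over a finite field $\#E=(1-\sigma)(1-\bar\sigma)$, where $\sigma,\bar\sigma$ are the Frobenius eigenvalues. The Fukaya category thus selects the value $\sigma=1$. Up to the symmetry among $\sigma$, $\bar\sigma$ and $(\sigma\bar\sigma)^{-1}$, this is the specialization found in \cite{MS}.

Several ideas are borrowed. The rescaling argument in Theorem \ref{specthm} is the one behind the integral identity of \cite{KS}, proved in \cite{Le,NP}; a sheaf-theoretic relative is \cite{Richarz}. The flag count combines Green's formula with Reineke's integration map, as in \cite{Green,Reineke,BR}. Actions of abelian varieties were used in motivic Hall algebras by Oberdieck and Shen \cite{OS}.

The first two theorems are algebraic. They apply to a symplectic manifold once its Fukaya category has been constructed with the stated properties. The third takes mirror symmetry for the torus and the presentation \eqref{skeq} as known.

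\subsection{Organization}
Section \ref{countsec} recalls definable sets and introduces families of objects. Section \ref{hallsec} constructs the Hall algebra, and Section \ref{compsec} proves functoriality. Section \ref{torussec} constructs $\pi$, and Section \ref{skeinsec} proves the isomorphism. The appendix contains a lemma about commutators.

\section{Counting over the Novikov field}\label{countsec}

This section fixes the notion of cardinality used in the paper and the families of objects to which it is applied.

\subsection{Definable sets}
The field $\La$ consists of the series $\sum c_iT^{a_i}$ with $c_i\in\CC$, $a_i\in\RR$ and $a_i\to\infty$. It is complete and algebraically closed. Write $\val$ for the valuation, $\Lo$ for the valuation ring, $\mm$ for its maximal ideal and $\res:\Lo\to\CC$ for the residue map.

A subset of $\La^n$ is \emph{definable} if it is definable, with parameters, in the language of valued fields enlarged by Lipshitz's separated power series over $\CC((T))$ \cite{Lip}. We need the following properties. Definable sets are closed under Boolean operations, products and images. They include varieties, by way of affine charts, and sets cut out by inequalities between valuations. Every series in $\CC[[T]]\langle\xi\rangle[[\rho]]$ is a definable function of $(\xi,\rho)\in\Lo^a\times\mm^b$; here $\langle\xi\rangle$ denotes $T$-adically completed polynomials.

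\begin{thm}[Hrushovski--Kazhdan]\label{hkthm}
There is a function $Z\mapsto\#Z\in\ZZ[v]$ on definable sets which is additive, multiplicative and invariant under definable bijections. For constructible $Y\subset\CC^n$, the polynomial $\#\res^{-1}(Y)$ is the virtual Poincar\'e polynomial of $Y$.
\end{thm}

This is the motivic volume of \cite[Thms.~8.8 and 10.5(4)]{HK} followed by the virtual Poincar\'e polynomial. It applies to the analytic language by \cite[Lem.~3.33]{HK}; see also \cite[\S2]{NP} and \cite[\S2]{Forey}. With $q=v^2$ we have $\#\mm=1$ and $\#\Lo=q$. Inversion then gives
\begin{equation}\label{zeroeq}
\#(\La\setminus\Lo)=\#(\mm\setminus0)=0\qquad\text{and}\qquad\#\La=q .
\end{equation}

From now on $K$ is either $\La$ or $\CC$. Over $\CC$, definable means constructible and $\#$ is the virtual Poincar\'e polynomial.

\subsection{Families of objects}
Let $R_Z$ be the ring of definable functions $Z\to K$. A matrix over $R_Z$ can be put in normal form after a finite definable partition of $Z$. So $R_Z$ is absolutely flat, and each finitely presented $R_Z$-module is free on the pieces of a partition. The total space of such a module is a definable set over $Z$. We will partition parameter sets without comment.

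\begin{defn}
A \emph{definable category} $\aC$ assigns to each definable set $Z$ a pretriangulated $R_Z$-linear $A_\infty$-category $\aC(Z)$, and to each definable map a pullback functor. Disjoint unions are required to go to products. The total cohomology $\Hom^*(X,Y)$ of each morphism complex $\hom(X,Y)$ is required to be finitely generated, projective and compatible with pullback. Objects of $\aC(Z)$ are called \emph{families over $Z$}.

We always assume that $\aC$ is $\ZZ$-graded, or else that it is $\ZZ/2$-graded and $\aC(\mathrm{pt})$ is Calabi--Yau of odd dimension. The latter means that there is a quasi-isomorphism of bimodules $\hom(X,Y)\simeq\hom(Y,X)^*[-1]$.
\end{defn}

\begin{example}\label{perfex}
A proper $A_\infty$-category $\aC$ over $K$ gives a definable category, with $\aC(Z)$ the category of perfect modules over $\aC\otimes_KR_Z$. One can also use twisted complexes in place of perfect modules.
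\end{example}

\begin{lemma}\label{pointlem}
If $X,X'\in\aC(Z)$ and $X_z\cong X'_z$ for every $z\in Z$, then $X\cong X'$.
\end{lemma}
\begin{proof}
We may assume that the four modules $\Hom^0$ between $X$ and $X'$ are free of rank $n$. Let $f_1,\dots,f_n$ be a basis of $\Hom^0(X,X')$. The map $\sum t_if_i$ is invertible exactly when composition with it is a bijection from $\Hom^0(X',X)$ to each of the two endomorphism rings. The product of the two determinants is a polynomial in $t$ of degree at most $2n$, which is nonzero at every $z$. So for each $z$ it is nonzero at some $t\in\{0,\dots,2n\}^n$. Partition $Z$ according to the first such $t$.
\end{proof}

\section{Hall algebras}\label{hallsec}

We define the Hall algebra over an arbitrary base $P$, since identities with parameters are needed later. Associativity follows from a formula for the product at the level of cochains.

\begin{defn}
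Let $\aH(\aC,P)$ be the $\QQ(v)$-vector space spanned by symbols $\int_Zm_X$, where $Z\to P$ is a definable map and $X\in\aC(Z)$, subject to the following relations.
\begin{description}
\item[(H1)] The symbol is additive for partitions of $Z$.
\item[(H2)] $\int_{Z'}m_{X'}=\int_Zm_X$ if $f:Z'\to Z$ is a definable bijection over $P$ and $X'\cong f^*X$.
\item[(H3)] $\int_{Z\times Y}m_X=\#Y\cdot\int_Zm_X$ if $X$ is pulled back from $Z$.
\end{description}
We write $m_X$ when $Z=P$, and $\aH(\aC)=\aH(\aC,\mathrm{pt})$.
\end{defn}

These spaces have pullbacks and pushforwards in $P$, and we write pushforwards as integrals. By (H1), an integrand may contain a factor $v^c$, where $c$ is a definable function with finitely many integer values. Integration over the fibres of a vector bundle of rank $d$ is multiplication by $q^d$.

For an object $X_0$, the rule $\int_Zm_X\mapsto\#\{z:X_z\cong X_0\}$ is a linear functional on $\aH(\aC)$. So non-isomorphic objects give linearly independent elements.

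For a finite dimensional graded vector space $U$, put
\[
|U|=\sum_{i\le0}(-1)^i\dim U^i-\sum_{i>0}(-1)^i\dim U^i
\qquad\text{or}\qquad |U|=\dim U,
\]
in the $\ZZ$-graded and $\ZZ/2$-graded cases respectively. Put $h(Y,X)=|\Hom^*(Y,X)|$.

A class $\delta\in\Hom^1(Y,X)$ gives a triangle $X\to C_\delta\to Y$. The complex $\hom(C_\delta,C_\delta)$ is filtered, with graded pieces $\hom(Y,X)$, $\hom(X,X)\oplus\hom(Y,Y)$ and $\hom(X,Y)$. In the $\ZZ/2$-graded case, let $s(\delta)$ be the total rank of the differentials $d_1,d_2$ of its spectral sequence which go from odd to even degree. In the $\ZZ$-graded case let $s(\delta)=0$.

\begin{defn}
For families $X$ and $Y$ over $P$, the \emph{Hall product} is
\begin{equation}\label{prodeq}
m_Y\,m_X=v^{-h(Y,X)}\int_{\delta\in\Hom^1(Y,X)}v^{s(\delta)}\,m_{C_\delta}.
\end{equation}
The product of $\int_Zm_Y$ and $\int_{Z'}m_X$ is the integral of \eqref{prodeq} over $Z\times_PZ'$.
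\end{defn}

In the $\ZZ$-graded case this is the formula of \cite{Toen,KS}, twisted by the Euler form. A correction by ranks in the periodic case was introduced in \cite{GH}.

A \emph{finite model} for a collection of families is a category of twisted complexes which contains them and has morphism complexes of finite rank. In the $\ZZ/2$-graded case we also ask that duality be an isomorphism of complexes at each point. Every finite collection has a finite model: take twisted complexes over a minimal model, which exists because cohomology is projective. Duality is then given by triangular maps with invertible diagonal.

In a finite model, let $\rho(Y,X)$ be the rank of the differential from odd to even degree in $\hom(Y,X)$ in the $\ZZ/2$-graded case, and $0$ otherwise. Put $\tm_X=v^{\rho(X,X)}m_X$.

\begin{lemma}\label{chainlem}
In a finite model, with $Z^1$ denoting the cocycles of degree one,
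\begin{equation}\label{chaineq}
\tm_Y\,\tm_X=v^{-|\hom(Y,X)|}\int_{\delta\in Z^1\hom(Y,X)}\tm_{C_\delta}.
\end{equation}
\end{lemma}
\begin{proof}
Let $b$ be the dimension of the space of coboundaries in $\hom^1(Y,X)$. An integral over $Z^1$ is $v^{2b}$ times the integral over $\Hom^1$. In both cases
\[ |\hom(Y,X)|=h(Y,X)+2b+2\rho(Y,X). \]
This proves the $\ZZ$-graded case. In the $\ZZ/2$-graded case, duality gives $\rho(X,Y)=\rho(Y,X)$. The rank of the differential on the odd part of a finite dimensional filtered complex is the sum of the corresponding ranks on all pages, including $d_0$. Hence
\[ s(\delta)=\rho(C_\delta,C_\delta)-\rho(X,X)-\rho(Y,Y)-2\rho(Y,X). \]
Substituting in \eqref{prodeq} gives \eqref{chaineq}.
\end{proof}

\begin{thm}\label{hallthm}
The Hall product makes $\aH(\aC,P)$ an associative algebra with unit $m_0$. Equivalences of definable categories induce isomorphisms, and contravariant equivalences induce anti-isomorphisms.
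\end{thm}
\begin{proof}
The product respects (H1)--(H3). Choose a finite model for $X_1,X_2,X_3$. The number $|\hom(Y,X)|$ is additive in each variable and does not depend on the differential. So by \eqref{chaineq}, both bracketings of $\tm_{X_3}\tm_{X_2}\tm_{X_1}$ equal
\[ v^{-\sum_{i<j}|\hom(X_j,X_i)|}\int\tm_C, \]
where $C$ runs over the strictly triangular twisted complexes on $X_1\oplus X_2\oplus X_3$. The last assertion holds because \eqref{prodeq} is intrinsic and self-dual.
\end{proof}

\section{Compactification}\label{compsec}

In this section we show that the Hall algebra of a category maps to the Hall algebra of any deformation of it.

\subsection{Deformations}\label{defsec}
Let $\aA$ be a strictly unital curved $A_\infty$-category over $\CC[[T]]$. Assume that its morphism modules are free of finite rank and that its curvature is divisible by $T$. Put $\aA_0=\aA/T$. In the $\ZZ/2$-graded case, assume also that $\aA_0$ is minimal, and that there is a bimodule map $\aA\to\aA^*[-1]$ whose linear term is invertible.

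For a finite sum $V$ of shifted objects and $\delta\in\hom^1(V,V)$, put
\[ \MC(\delta)=\sum_{k\ge0}\mu^k(\delta,\dots,\delta). \]
A twisted complex over $\aA_0$ is a pair $(V,\delta_0)$ with $\MC(\delta_0)=0$ and $\delta_0$ strictly triangular for some ordering of the summands. A \emph{lift} of it is a solution $\delta$ of $\MC(\delta)=0$, with coefficients in $\Lo$, such that $\res\delta=\delta_0$.

The entries of $\delta$ outside the strict triangle lie in $\mm$. For each degree in these entries, $\MC(\delta)$ is a polynomial in the others. So $\MC$ is a separated power series, and the set of lifts is definable. The same holds for the compositions in the $A_\infty$-category formed by the lifts.

Twisted complexes over $\aA_0$ form a definable category over $\CC$, with Hall algebra $\aH(\aA_0)$. Let $\aA_\La(Z)$ be the pretriangulated closure of the $R_Z$-linear category of lifts which depend definably on $z\in Z$. This is a definable category over $\La$. Both come with finite models, and $\tm$ refers to these.

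\subsection{The homomorphism}
Let $(V,\delta_0)$ be a family over a constructible set $P\subset\CC^n$. Put
\[
\widetilde P=\{(p,\delta): p\in\Lo^n,\ \res p\in P,\ \delta\text{ is a lift of }\delta_0(\res p)\}.
\]

\begin{thm}\label{specthm}
There is an algebra homomorphism $\spe:\aH(\aA_0)\to\aH(\aA_\La)$ given by
\[ \spe\Big(\int_P\tm_{(V,\delta_0)}\Big)=\int_{\widetilde P}\tm_{(V,\delta)}. \]
\end{thm}

\begin{proof}
The proof has three steps. The first shows that $\spe$ is well defined. The second compares the two products, and the third shows that their difference vanishes.

\emph{Step 1.} Relation (H1) is clearly respected, and (H3) is respected by Theorem \ref{hkthm}. For (H2), let $g:P\to P'$ be a constructible bijection, and let $f_0:(V,\delta_0)\to g^*(V',\delta_0')$ be a closed morphism which is invertible in cohomology. Let $W$ be the set of tuples $(p,\delta,p',\delta',f)$ over $\Lo$ such that
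\[ (p,\delta)\in\widetilde P,\quad (p',\delta')\in\widetilde P',\quad\res p'=g(\res p), \]
and $f:(V,\delta)\to(V',\delta')$ is closed with $\res f=f_0(\res p)$. We claim that, piecewise, $W\cong\widetilde P\times\mm^k$ over $\widetilde P$ for some $k$.

We may assume that $g$, $\delta_0'$ and $f_0$ are regular, so that their formulas give definable lifts to $\Lo$ as functions of $p$. Then $p'$ ranges freely over a translate of a power of $\mm$. Let $L$ be the complex of morphisms from the cone of $f_0$ to $(V',\delta_0')$. It is acyclic. The pair $(\delta',f)$ differs from its chosen lift by an element $\xi\in L^1\otimes\mm$. The equations that it must satisfy are
\[ F(\xi)=\big(\MC(\delta'),\,\mu^1_{\delta,\delta'}f\big)=0\quad\text{in }L^2\otimes\Lo. \]
Here $F(0)\equiv0$ modulo $\mm$, and the linear part of $F$ reduces to the differential $d$ of $L$.

Choose an invertible minor of $d:L^1\to L^2$ of maximal size, with columns $I$ and rows $I'$. By Hensel's lemma, the equations indexed by $I'$ determine the coordinates of $\xi$ in $I$ uniquely from the remaining ones, which are arbitrary in $\mm$. The other equations then hold too. Indeed, the $A_\infty$-relations give a Bianchi identity $d_\xi F(\xi)=0$, where $d_\xi$ reduces to $d$. By acyclicity, $d$ is injective on the vectors in $L^2$ whose $I'$-coordinates vanish, and hence so is $d_\xi$. This proves the claim.

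The same argument, with morphisms from $(V,\delta_0)$ to the cone, gives $W\cong\widetilde P'\times\mm^{k'}$. On $W$ the map $f$ is a homotopy equivalence over $\Lo$, because it is one modulo $\mm$. So the two lifts are isomorphic over $\La$. Also, the difference $\rho(\delta,\delta)-\rho(\delta_0,\delta_0)$ depends only on the homotopy type of the endomorphism complex over $\Lo$, since contractible summands contribute equally to both terms. As $\#\mm=1$, relation (H2) is respected.

\emph{Step 2.} Let $X=(V,\delta_{X,0})$ and $Y=(V',\delta_{Y,0})$ be families over $P$ and $P'$. Consider the Maurer--Cartan elements
\[ \delta=\begin{pmatrix}\delta_X&\varepsilon\\ \eta&\delta_Y\end{pmatrix}\quad\text{on }V\oplus V', \]
together with points $p,p'$ reducing into $P,P'$, such that $\delta_X$ and $\delta_Y$ reduce to $\delta_{X,0}(\res p)$ and $\delta_{Y,0}(\res p')$. Define two sets of such data:
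\begin{itemize}
\item in $S$, the entries of $\varepsilon$ lie in $\Lo$ and those of $\eta$ lie in $\mm$;
\item in $S'$, the entries of $\varepsilon$ lie in $\La$ and $\eta=0$.
\end{itemize}
Put $n=|\hom(V',V)|$. Lemma \ref{chainlem}, applied in each of the two fibres, gives
\[
\spe\Big(\int_{P'}\tm_Y\int_P\tm_X\Big)=v^{-n}\int_S\tm_\delta,
\qquad
\spe\Big(\int_{P'}\tm_Y\Big)\spe\Big(\int_P\tm_X\Big)=v^{-n}\int_{S'}\tm_\delta .
\]
In the first formula we have discarded a power of $\mm$, which comes from lifting the cocycle $\res\varepsilon$ a second time as a parameter.

\emph{Step 3.} It remains to show that the integrals over $S'\setminus S$ and $S\setminus S'$ vanish. Replacing $(\varepsilon,\eta)$ by $(t\varepsilon,t^{-1}\eta)$, for $t\in\La^\times$, preserves the Maurer--Cartan equation. It also preserves the isomorphism class over $\La$ and the rank $\rho$. Call a nonzero vector \emph{normalized} if its first coordinate of minimal valuation equals $1$.

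On $S'\setminus S$, write $\varepsilon=t\varepsilon_1$ with $\varepsilon_1$ normalized. Then $t$ ranges freely over $\La\setminus\Lo$, and the integrand does not depend on $t$. The integral vanishes by \eqref{zeroeq}.

On $S\setminus S'$, write $\eta=t\eta_1$ with $\eta_1$ normalized, and put $\varepsilon_1=t\varepsilon$. Then $(\delta_X,\delta_Y,\varepsilon_1,\eta_1)$ is a Maurer--Cartan element with $\res\varepsilon_1=0$, and it determines the integrand. Given this element, the conditions on $t$ are that $t\in\mm\setminus0$ and that $t^{-1}\varepsilon_1$ has entries in $\Lo$.

Where $\varepsilon_1=0$, the integral vanishes by \eqref{zeroeq}. Elsewhere, let $e$ be the first coordinate of $\varepsilon_1$ of minimal valuation. The conditions say that $t\in\mm\setminus e\mm$. The integrals over $t\in\mm$ and over $t\in e\mm$ are equal, by the substitution $t\mapsto et$. So this part vanishes as well.
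\end{proof}

\begin{cor}
In the $\ZZ$-graded case, consider the objects $L$ of $\aA$ such that $\hom^1(L,L)$ and $\hom^2(L,L)$ vanish. Every relation among the elements $m_{L[i]}$ in $\aH(\aA_0)$ also holds in $\aH(\aA_\La)$.
\end{cor}
\begin{proof}
Each $L[i]$ has exactly one lift.
\end{proof}

This applies, for example, to graded Lagrangian spheres of dimension at least three in a minimal model of a relative Fukaya category.

\section{The Hall algebra of the torus}\label{torussec}

In this section we construct $\pi$. We first count flags of coherent sheaves, then show that most flags contribute zero, and finally extend the count to all objects.

\subsection{The mirror}
Let $T^2$ have area one. Its split-closed derived Fukaya category is equivalent to $D^b\mathrm{Coh}(E)$, where $E=\La^\times/T^\ZZ$ \cite[Thm.~6.4]{AS}. Let $\aC$ be the $\ZZ/2$-graded version, and write $\aH(P)=\aH(\aC,P)$ and $\aH=\aH(\aC)$. The map $\val:E\to\RR/\ZZ$ has definable preimages of arcs, because the uniformization is given by convergent series on a closed annulus.

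Since $R_P$ is absolutely flat, the finitely presented sheaves on $E\times\operatorname{Spec}R_P$ form a hereditary abelian category. So the category $\aC(P)$ of Example \ref{perfex} is the orbit category of its derived category by $[2]$, see \cite{Keller}. Every family has the form $X^+\oplus X^-[1]$, where $X^\pm$ are families of sheaves.

A family of sheaves is the pullback of an algebraic family along a definable map. In particular its Harder--Narasimhan factors and its determinant are definable, and so is the set of its subsheaves of a given degree and rank.

The \emph{class} of an object is $[X]=(\deg X,\operatorname{rk}X)\in\ZZ^2$. The Euler form is $\chi(X,Y)=-\det([X],[Y])$. We use the following facts \cite{Atiyah,HP}.
\begin{description}
\item[(E1)] For each primitive $\alpha\in\ZZ^2$ there is an abelian category $\aS_\alpha$ of semistable objects, with classes in $\ZZ_{\ge0}\,\alpha$. The category $\aS_{(1,0)}$ consists of the torsion sheaves, and $\aS_{-\alpha}=\aS_\alpha[1]$. Every object is a direct sum of semistable ones.
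\item[(E2)] Every element of $SL_2(\ZZ)$ is induced by an autoequivalence, which permutes the categories $\aS_\alpha$ accordingly.
\item[(E3)] Let $X\in\aS_\alpha$ and $Y\in\aS_\beta$ with $\det(\beta,\alpha)>0$. After an autoequivalence, $Y$ is a torsion sheaf and $X$ is a vector bundle. In particular $\Hom^0(Y,X)=\Hom^1(X,Y)=0$.
\end{description}
The simple objects of $\aS_\alpha$ are the stable objects of class $\alpha$. They are mirror to the branes of homology class $\alpha$ \cite{PZ,Haug}, and we call them branes too.

When $X$ and $Y$ are sheaves, $s(\delta)=0$, because the spectral sequence is the reduction of a $\ZZ$-graded one concentrated in degrees $0$ and $1$. So in the situation of (E3),
\begin{equation}\label{commeq}
m_Xm_Y=v^{-h}m_{X\oplus Y},\qquad [m_Y,m_X]=v^{-h}\int_{\delta\ne0}m_{C_\delta},
\end{equation}
where $h=\det([Y],[X])$. For two branes meeting once, the second formula is the skein relation $[m_Y,m_X]=\{1\}m_C$, where $C$ is their surgery.

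Let $\mathbb D=R\mathcal{H}om(-,\aO)[1]$. It induces an anti-automorphism of $\aH(P)$. By Lemma \ref{pointlem}, it fixes every family of torsion sheaves and of their shifts.

\begin{lemma}\label{commlem}
If $X$ and $Y$ are families in $\aS_\alpha$ or $\aS_{-\alpha}$, then $m_Xm_Y=m_Ym_X$.
\end{lemma}
\begin{proof}
We may assume $\alpha=(1,0)$. The objects with finite support span a subalgebra, on which the anti-automorphism $\mathbb D$ is the identity.
\end{proof}

\subsection{Counting flags}
Counts with parameters take values in the following ring. Let $\aF(P)$ be spanned over $\QQ(v)$ by the definable sets $Y\to P$, modulo the combinations $\sum c_i[Y_i]$ such that
\[ \textstyle\sum c_i\,\#(Y_i\times_PY')=0\quad\text{for every definable }Y'\to P. \]
The product is the fibre product. There are pullbacks and pushforwards, which satisfy base change and the projection formula, and $\aF(\mathrm{pt})=\QQ(v)$.

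Let $\TT$ be the quantum torus with basis $x^\alpha$, for $\alpha\in\ZZ^2$, and product $x^\alpha x^\beta=v^{\det(\alpha,\beta)}x^{\alpha+\beta}$. There are algebra homomorphisms
\[
\ev_N:\Sk\to\TT^{\otimes N},\qquad P_\alpha\mapsto\sum_{i=1}^N1^{\otimes(i-1)}\otimes x^\alpha\otimes1^{\otimes(N-i)}.
\]
They are jointly injective. Indeed, let $b\in\Sk$ have degree $r$ in the PBW filtration. The part of $\ev_r(b)$ with no tensor factor equal to $1$ is the symmetrization of the top symbol of $b$.

For a family of sheaves $X$ over $P$, let $\pi_0(X)\in\aF(P)$ be the class of the locus where $X=0$. Define recursively
\[
\pi_N(X)=\int_{X'\subset X}v^{\chi(X/X',X')}\;x^{[X/X']}\otimes\pi_{N-1}(X').
\]
This is a formal series with coefficients in $\aF(P)$. Up to a power of $v$, the coefficient of $x^{\alpha_1}\otimes\dots\otimes x^{\alpha_N}$ is the class of the set of flags
\[ X=F_0\supset F_1\supset\dots\supset F_N=0\quad\text{with}\quad[F_{i-1}/F_i]=\alpha_i. \]
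Subsheaves of $X$ have degree bounded above. So each coefficient in a product of such series is a finite sum. We extend $\pi_N$ to integrals by pushforward.

\begin{prop}\label{greenprop}
For families of sheaves, $\pi_N(m_Ym_X)=\pi_N(Y)\,\pi_N(X)$.
\end{prop}
\begin{proof}
We use induction on $N$; the case $N=0$ is clear. Write $h^0$ and $h^1$ for the dimensions of $\Hom$ and $\Ext^1$.

A subsheaf $C'\subset C_\delta$ has an intersection $X'$ with $X$ and an image $Y'$ in $Y$. It defines a class $\varepsilon\in\Ext^1(Y',X')$. Fix $X'$, $Y'$ and $\varepsilon$, and put $X''=X/X'$ and $Y''=Y/Y'$.

The class $\delta$ must have the same image as $\varepsilon$ in $\Ext^1(Y',X)$. Restriction from $\Ext^1(Y,X)$ is surjective, so these $\delta$ form an affine space of dimension $h^1(Y,X)-h^1(Y',X)$.

Given $\delta$, the subsheaves which induce $X'$ and $Y'$ correspond to the splittings of the induced extension of $Y'$ by $X''$. They form a torsor under $\Hom(Y',X'')$, which changes the class of $C'$ by the connecting homomorphism. Those with class $\varepsilon$ form a torsor under its kernel, which has dimension $h^0(Y',X)-h^0(Y',X')$.

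So the pairs $(\delta,C')$ form an iterated affine bundle over the triples $(X',Y',\varepsilon)$, of rank
\[ f=h^1(Y,X)+\chi(Y',X)-h^0(Y',X'). \]
It is given by linear algebra over the ring of definable functions, so it is piecewise trivial. By induction, $\int_\varepsilon\pi_{N-1}(C')=v^{h(Y',X')}\pi_{N-1}(Y')\pi_{N-1}(X')$. Therefore
\[
\pi_N(m_Ym_X)=\int_{X',Y'}v^e\,x^{[X'']+[Y'']}\otimes\pi_{N-1}(Y')\pi_{N-1}(X'),
\]
where
\begin{align*}
e&=-h(Y,X)+2f+h(Y',X')+\chi(X''\oplus Y'',X'\oplus Y')\\
&=-\chi(Y,X)+2\chi(Y',X)-\chi(Y',X')+\chi(X''\oplus Y'',X'\oplus Y')\\
&=\chi(X'',X')+\chi(Y'',Y')-\chi(Y'',X'').
\end{align*}
The last line uses that $\chi$ is antisymmetric. Since $x^{[Y'']}x^{[X'']}=v^{-\chi(Y'',X'')}x^{[X'']+[Y'']}$, the result is $\pi_N(Y)\pi_N(X)$.
\end{proof}

\subsection{The flux circle}
So far the argument applies to any elliptic curve. The next lemma is special to the Tate curve.

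\begin{lemma}\label{fluxlem}
Let $X$ be a family of sheaves in $\aS_\alpha$ over $P$. Let $\Fl$ be the set of flags in $X$ of a fixed type, in which some $[F_i]$ is not a multiple of $\alpha$. Then $[\Fl]=0$ in $\aF(P)$.
\end{lemma}
\begin{proof}
Choose an autoequivalence $\Phi$ which takes $\aS_\alpha$ to the torsion sheaves. Then $\Phi(F_i)$ has rank $r\ne0$. Its determinant lies in a fixed component of the Picard group, which we identify with $E$. This gives a map
\[ \lambda:\Fl\to\RR/\ZZ,\qquad\lambda=\val\det\Phi(F_i). \]

For a line bundle $\xi$ of degree zero, consider the autoequivalence $g=\Phi^{-1}(\xi\otimes\Phi(-))$. It preserves each $\aS_\beta$, so it restricts to an exact autoequivalence of the category of sheaves. Tensoring with $\xi$ fixes torsion sheaves, so $gX\cong X$ by Lemma \ref{pointlem}. Hence $g$ induces a definable bijection of $\Fl$ over $P$. It translates $\lambda$ by $r\val\xi$.

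Given $n\ge1$, choose $\xi$ with $r\val\xi=1/n$. The $n$ sets $\lambda^{-1}[\frac jn,\frac{j+1}n)$ partition $\Fl$, and they are definably isomorphic over $P$. So for every $Y'\to P$, the polynomial $\#(\Fl\times_PY')$ lies in $n\ZZ[v]$. As $n$ is arbitrary, it is zero.
\end{proof}

Now let $\alpha$ be any primitive vector and let $X$ be a family in $\aS_\alpha$. Let $\Fl_{k_1,\dots,k_N}$ be the set of flags of $X$ in the abelian category $\aS_\alpha$ whose subquotients have lengths $k_1,\dots,k_N$. Put
\[ f_X=\sum[\Fl_{k_1,\dots,k_N}]\,t_1^{k_1}\cdots t_N^{k_N}. \]
This polynomial is symmetric. To see it, assume that $\alpha=(1,0)$ and forget the step $F_i$. The family $F=F_{i-1}/F_{i+1}$ is isomorphic to $\mathbb DF$, so $F'\mapsto\mathbb D(F/F')$ is a bijection on subsheaves which exchanges $k_i$ and $k_{i+1}$.

The polynomials $f_X$ are compatible as $N$ varies. They define a symmetric function with coefficients in $\aF(P)$.

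\begin{defn}\label{pissdef}
For a family $X$ in $\aS_\alpha$, let $\pi(X)\in\aF(P)\otimes\Sk$ be obtained from $f_X$ by replacing the $k$th power sum with $P_{k\alpha}$ for every $k$.
\end{defn}

This definition commutes with pullback and is equivariant under autoequivalences. A brane of class $\alpha$ is simple, so it gives $P_\alpha$. For semistable sheaves, Lemma \ref{fluxlem} says that
\begin{equation}\label{eveq}
\ev_N\pi(X)=\pi_N(X).
\end{equation}

\subsection{The homomorphism}
A \emph{word} over $P$ is a sequence $w=(X_1,\dots,X_r)$ of semistable families with constant nonzero classes. Put
\[ m(w)=m_{X_1}\cdots m_{X_r}\qquad\text{and}\qquad\pi(w)=\pi(X_1)\cdots\pi(X_r). \]
Order the primitive vectors by listing first the classes of sheaves, by increasing slope, and then the classes of their shifts, by increasing slope. A word is \emph{normal} if the rays of its letters are strictly increasing. The semistable summands of a family $X$ form a normal word $w_X$, after a partition of $P$.

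\begin{thm}\label{pithm}
There is a unique algebra homomorphism $\pi:\aH\to\Sk$ which extends Definition \ref{pissdef} and comes from homomorphisms $\aH(P)\to\aF(P)\otimes\Sk$ that commute with pullback and pushforward. It is surjective and $SL_2(\ZZ)$-equivariant, and it takes each brane of class $\alpha$ to $P_\alpha$.
\end{thm}

\begin{proof}
We define $\pi$ using normal words, check three local moves, and then straighten arbitrary words. Below, $c$ and $c'$ denote definable integer-valued functions.

\emph{Step 1: Definition.} If $X$ is a family of sheaves, then $m(w_X)=v^cm_X$ by (E3). For a general family $X=X^+\oplus X^-[1]$, we have $\Hom^1(X^+,X^-[1])=\Hom(X^+,X^-)$. Hence
\begin{equation}\label{receq}
m(w_X)=v^cm_X+\int_{0\ne f:X^+\to X^-}v^{c'}\,m_{\ker f\oplus(\coker f)[1]}.
\end{equation}
The pair (rank, length of torsion) is lexicographically smaller for $\coker f$ than for $X^-$. So we can define $\pi(X)$ recursively by the formula obtained from \eqref{receq} on replacing $m$ with $\pi$ throughout.

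The result depends only on the isomorphism class of $X$ and commutes with pullback. So it defines linear maps $\pi:\aH(P)\to\aF(P)\otimes\Sk$ which commute with pullback and pushforward. By construction, $\pi(m(w))=\pi(w)$ for normal words. The recursion also shows that integrals of words span $\aH(P)$.

For a family of sheaves $X$, Proposition \ref{greenprop} and \eqref{eveq} give $\ev_N\pi(X)=\pi_N(X)$. The maps $\ev_N$ are jointly injective, so
\begin{equation}\label{hearteq}
\pi(m_Ym_X)=\pi(Y)\pi(X)\quad\text{for all families of sheaves }X,Y.
\end{equation}

\emph{Step 2: Local moves.} The \emph{mass} of a word is the sum of the Euclidean lengths of the classes of its letters. Let $X$ and $Y$ be families in $\aS_\alpha$ and $\aS_\beta$. In each of three cases we give an identity between integrals of words, which remains true when every $m(w)$ is replaced by $\pi(w)$.

If $\beta=\alpha$, then $m_Ym_X$ is an integral of one-letter words of the same mass. After an autoequivalence $X$ and $Y$ are sheaves, and \eqref{hearteq} applies.

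If $\beta=-\alpha$, then $m_Xm_Y=m_Ym_X$ by Lemma \ref{commlem}. The elements $\pi(X)$ and $\pi(Y)$ commute as well, by \eqref{skeq}.

Otherwise we may assume that $\det(\beta,\alpha)>0$. Apply an autoequivalence as in (E3), and write each $m_{C_\delta}$ in \eqref{commeq} in terms of the Harder--Narasimhan factors of the sheaf $C_\delta$. This expresses $[m_Y,m_X]$ as an integral of words. By \eqref{hearteq}, the identity also holds for $\pi$. It can be transported back, since $\pi$ is equivariant on words.

These words have smaller mass than $(X,Y)$. The classes of their letters lie in the cone spanned by $[X]$ and $[Y]$, and add up to $[X]+[Y]$. By the triangle inequality the mass cannot increase, and it stays the same only if each class is proportional to $[X]$ or to $[Y]$. In that case the torsion subsheaf of $C_\delta$ has class $[Y]$. It then maps isomorphically onto $Y$, so $\delta=0$.

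\emph{Step 3: Straightening.} We claim that $\pi(m(w))=\pi(w)$ for every word over every base. There are finitely many masses below any bound. So we can use induction on the mass, then the length, then the number of inversions.

The claim holds if $w$ is normal. If not, two adjacent letters lie on the same ray or are out of order. Apply the corresponding move of Step 2, pulling back the other letters to the domain of integration. In the first case we obtain shorter words of the same mass. In the second we obtain a word with fewer inversions, together with words of smaller mass. The move holds both for $m$ and for $\pi$, so the claim follows by induction.

Since integrals of words span, $\pi$ is multiplicative, equivariant and unique. It is surjective because the $P_\alpha$ with $\alpha$ primitive generate $\Sk$.
\end{proof}

\section{The HOMFLY-PT skein algebra}\label{skeinsec}

The Hall algebra distinguishes parallel copies of a curve, and the skein algebra does not. We show that this is the only difference between the skein algebra and the part of the Hall algebra generated by branes.

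\begin{defn}
The \emph{composition subalgebra} $\Comp\subset\aH$ is the span of the elements
\[ \int_Pm_{X_1}\cdots m_{X_r},\]
where $P$ is a definable set and $X_1,\dots,X_r$ are families of branes over $P$. The \emph{flux ideal} $J\subset\Comp$ is the span of the differences
\[ \int_P\big(m_{X_1}\cdots m_{X_r}-m_{X_1'}\cdots m_{X_r'}\big) \]
of two such elements with $[X_i]=[X_i']$ for every $i$.
\end{defn}

Two branes have the same class exactly when they differ by a symplectic isotopy and a change of local system. For primitive $\alpha$, let $u_\alpha\in\Comp/J$ be the common image of the branes of class $\alpha$. Comparing a family with a constant family gives
\begin{equation}\label{fluxeq}
\int_Pm_{X_1}\cdots m_{X_r}\equiv\#P\cdot u_{[X_1]}\cdots u_{[X_r]}\pmod J.
\end{equation}
So the $u_\alpha$ generate $\Comp/J$. Autoequivalences and $\mathbb D$ preserve $\Comp$ and $J$, and they permute the $u_\alpha$.

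\begin{thm}\label{isothm}
The homomorphism $\pi$ induces an isomorphism $\Comp/J\to\Sk$, which takes $u_\alpha$ to $P_\alpha$.
\end{thm}

\begin{proof}
By Theorem \ref{pithm}, $\pi$ takes the left side of \eqref{fluxeq} to $\#P\cdot P_{[X_1]}\cdots P_{[X_r]}$. So it vanishes on $J$. We will define $u_\alpha$ for all $\alpha\ne0$ and prove the relations \eqref{skeq} for these elements. The resulting homomorphism $\Sk\to\Comp/J$ is then surjective and has $\pi$ as a left inverse.

\emph{Step 1: Multiples of a curve.} For primitive $\alpha$ and $n\ge1$, choose $\beta$ with $\det(\beta,\alpha)=1$ and put
\begin{equation}\label{udef}
u_{n\alpha}=\{n\}^{-1}[u_\beta,u_{n\alpha-\beta}].
\end{equation}
We check that this does not depend on $\beta$. We may assume that $\alpha=(1,0)$. Then $\beta$ is the class of $L[1]$ for a line bundle $L$. For a line bundle $M$ of degree $n$, equation \eqref{commeq} gives
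\[
[m_{L[1]},m_{L\otimes M}]=\theta_M,\qquad\text{where}\quad\theta_M=v^{-n}\int_{0\ne f\in H^0(M)}m_{\aO_{\operatorname{div}f}}.
\]
The right side does not involve $L$. For $n=1$ it is $\{1\}m_{\aO_p}$, so \eqref{udef} agrees with the earlier definition of $u_\alpha$.

The elements \eqref{udef} are permuted by autoequivalences, and $\pi(u_{n\alpha})=P_{n\alpha}$. By Lemma \ref{commlem}, elements with proportional indices commute.

\emph{Step 2: A multiple crossing a curve.} We show that
\begin{equation}\label{heckeeq}
[u_{n\alpha},u_\gamma]=\{\det(n\alpha,\gamma)\}\,u_{n\alpha+\gamma}\quad\text{when}\quad\det(\alpha,\gamma)=\pm1.
\end{equation}
Again assume that $\alpha=(1,0)$. The anti-automorphism $\mathbb D$ fixes $\theta_M$ and reverses ranks, so it suffices to treat the sign $+$. Then $\gamma$ is the class of a line bundle $L$. We have
\[ \theta_M\,m_L=v^{-2n}\int_{(f,\delta)}m_{C_\delta}, \]
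where $D=\operatorname{div}f$ and $\delta\in\Ext^1(\aO_D,L)=H^0(L(D)|_D)$.

Let $D''\le D$ be the largest subdivisor on which the section $\delta$ vanishes, and put $D'=D-D''$. Then $C_\delta\cong L(D')\oplus\aO_{D''}$. Indeed, near a point with local coordinate $t$ at which $D$ has multiplicity $k$, the class $t^l$ with $l\le k$ gives the module with generators $e_1,e_2$ and relation $t^ke_2=t^le_1$. Its torsion is cyclic of length $l$. By \eqref{commeq}, $m_{C_\delta}$ is a power of $v$ times $m_{L(D')}m_{\aO_{D''}}$.

Let $B_j$ be the set of effective divisors $D'$ of degree $j$, equipped with a nowhere vanishing section of $L(D')|_{D'}$. The pairs $(f,\delta)$ with $\deg D'=j$ correspond bijectively to a point of $B_j$ together with a nonzero section of $M(-D')$, whose divisor is $D''$. So for $j<n$ they contribute a scalar multiple of
\[ \int_{B_j}m_{L(D')}\,\theta_{M(-D')}. \]
For $j=n$ they contribute a scalar multiple of an integral of $m_{L(D')}$.

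By Step 1, $\theta_{M(-D')}$ is a commutator of two families of branes over $B_j$. So \eqref{fluxeq} gives scalars $c_j$ with
\[ u_{n\alpha}u_\gamma=\sum_{j=0}^{n-1}c_j\,u_{\gamma+j\alpha}\,u_{(n-j)\alpha}+c_n\,u_{\gamma+n\alpha}. \]
Apply $\pi$ and compare with $P_{n\alpha}P_\gamma=P_\gamma P_{n\alpha}+\{n\}P_{\gamma+n\alpha}$. The PBW theorem for $\Sk$ gives $c_0=1$, $c_n=\{n\}$ and $c_j=0$ otherwise. This proves \eqref{heckeeq}.

\emph{Step 3: All relations.} The relation \eqref{skeq} holds for $u_x$ and $u_y$ when $\det(x,y)=0$, by Step 1. It holds when $x+y$ is divisible by $\det(x,y)\neq0$, by \eqref{udef}. It holds when $x$ or $y$ is divisible by $\det(x,y)\neq0$, by \eqref{heckeeq}. By Lemma \ref{lielem}, it holds for all pairs.
\end{proof}

\begin{rmk}
The $\ZZ/2$-grading is necessary. In the $\ZZ$-graded Hall algebra, a brane $X$ satisfies $[m_{X[1]},m_X]=q-1$, while $m_{X[1]}$ commutes with $m_{X'}$ for a disjoint parallel copy $X'$. So identifying parallel copies gives the zero algebra.
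\end{rmk}

\appendix
\section{A lemma about commutators}

The induction below is a variant of the one in \cite[\S3]{MS}.

\begin{lemma}\label{lielem}
Let $u_x$, for $x\in\ZZ^2\setminus0$, be elements of a $\QQ(v)$-algebra. Call a pair $(x,y)$ \emph{good} if $[u_x,u_y]=\{\det(x,y)\}u_{x+y}$. Suppose that $(x,y)$ is good whenever $\det(x,y)=0$, and whenever $\det(x,y)$ is nonzero and divides one of $x$, $y$, $x+y$. Then every pair is good.
\end{lemma}

\begin{proof}
The relations \eqref{skeq} define a Lie algebra. So the Jacobi identity gives the following rule: if $\det(a,b)\ne0$ and the five pairs
\[ (a,b),\quad(a,y),\quad(b,y),\quad(a+y,b),\quad(b+y,a) \]
are good, then $(a+b,y)$ is good.

We use induction on $d=|\det(x,y)|>0$. Let $\Delta$ be the triangle with vertices $0$, $x$ and $x+y$. Suppose that it has an interior lattice point $a=sx+ty$, so that $0<t<s<1$. Put $b=x-a$. The determinants of the five pairs have absolute values
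\[ td,\quad sd,\quad(1-s)d,\quad(1-s+t)d,\quad(s-t)d. \]
These are positive and less than $d$, so $(x,y)$ is good.

Suppose that $\Delta$ has no interior lattice point. Let $g_1\ge g_2\ge g_3$ be the lattice lengths of its sides. Pick's formula gives $d=g_1+g_2+g_3-2$, and $g_1g_2$ divides $d$. Hence $(g_1-2)(g_2-1)\le0$. If $g_2=1$, then $d=g_1$ and the pair is good by hypothesis.

Otherwise $g_1=g_2=g_3=2$ and $d=4$. In a suitable basis, $x=(2,0)$ and $y=(0,2)$. Take $a=(1,1)$ and $b=(1,-1)$. The first three pairs have determinant $\pm2$, and the fifth has determinant $0$. The fourth is $((1,3),(1,-1))$. It has determinant $-4$, and its triangle contains the interior point $(1,2)$, so it is good by the case already treated.
\end{proof}

\begin{thebibliography}{Toe06}

\bibitem[AS10]{AS} M.~Abouzaid and I.~Smith, \emph{Homological mirror symmetry for the four-torus}, Duke Math. J. \textbf{152} (2010); arXiv:0903.3065.

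\bibitem[Ati57]{Atiyah} M.~F.~Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. \textbf{7} (1957), 414--452.

\bibitem[BR15]{BR} A.~Berenstein and D.~Rupel, \emph{Quantum cluster characters of Hall algebras}, Selecta Math. \textbf{21} (2015).

\bibitem[BS12]{BS} I.~Burban and O.~Schiffmann, \emph{On the Hall algebra of an elliptic curve, I}, Duke Math. J. \textbf{161} (2012), 1171--1231.

\bibitem[CS17]{CS} B.~Cooper and P.~Samuelson, \emph{The Hall algebras of surfaces I}, arXiv:1708.00889.

\bibitem[For17]{Forey} A.~Forey, \emph{Virtual rigid motives of semi-algebraic sets}, arXiv:1706.07233.

\bibitem[GH24]{GH} M.~Gorsky and F.~Haiden, \emph{Counting in Calabi--Yau categories, with applications to Hall algebras and knot polynomials}, arXiv:2409.10154.

\bibitem[Gre95]{Green} J.~A.~Green, \emph{Hall algebras, hereditary algebras and quantum groups}, Invent. Math. \textbf{120} (1995), 361--377.

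\bibitem[Hai21]{Haiden} F.~Haiden, \emph{Legendrian skein algebras and Hall algebras}, Math. Ann. \textbf{381} (2021), 631--684.

\bibitem[Hau13]{Haug} L.~Haug, \emph{The Lagrangian cobordism group of $T^2$}, arXiv:1310.8056.

\bibitem[HP05]{HP} G.~Hein and D.~Ploog, \emph{Fourier--Mukai transforms and stable bundles on elliptic curves}, Beitr\"age Algebra Geom. \textbf{46} (2005).

\bibitem[HK06]{HK} E.~Hrushovski and D.~Kazhdan, \emph{Integration in valued fields}, Algebraic geometry and number theory, Progr. Math. 253, Birkh\"auser, 2006; arXiv:math/0510133.

\bibitem[Joy07]{Joyce} D.~Joyce, \emph{Configurations in abelian categories II. Ringel--Hall algebras}, Adv. Math. \textbf{210} (2007).

\bibitem[Kel05]{Keller} B.~Keller, \emph{On triangulated orbit categories}, Doc. Math. \textbf{10} (2005), 551--581.

\bibitem[KS08]{KS} M.~Kontsevich and Y.~Soibelman, \emph{Stability structures, motivic Donaldson--Thomas invariants and cluster transformations}, arXiv:0811.2435.

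\bibitem[L\^e12]{Le} L\^e Quy Thuong, \emph{Proofs of the integral identity conjecture over algebraically closed fields}, arXiv:1206.5334.

\bibitem[LP12]{LP} Y.~Lekili and T.~Perutz, \emph{Arithmetic mirror symmetry for the 2-torus}, arXiv:1211.4632.

\bibitem[Lip93]{Lip} L.~Lipshitz, \emph{Rigid subanalytic sets}, Amer. J. Math. \textbf{115} (1993), 77--108.

\bibitem[MS17]{MS} H.~Morton and P.~Samuelson, \emph{The HOMFLYPT skein algebra of the torus and the elliptic Hall algebra}, Duke Math. J. \textbf{166} (2017), 801--854; arXiv:1410.0859.

\bibitem[NP17]{NP} J.~Nicaise and S.~Payne, \emph{A tropical motivic Fubini theorem with applications to Donaldson--Thomas theory}, arXiv:1703.10228.

\bibitem[OS16]{OS} G.~Oberdieck and J.~Shen, \emph{Reduced Donaldson--Thomas invariants and the ring of dual numbers}, arXiv:1612.03102.

\bibitem[PS23]{PS} T.~Perutz and N.~Sheridan, \emph{Constructing the relative Fukaya category}, J. Symplectic Geom. \textbf{21} (2023).

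\bibitem[Pog18]{Pog} T.~Poguntke, \emph{Equivariant motivic Hall algebras}, arXiv:1808.04165.

\bibitem[PZ98]{PZ} A.~Polishchuk and E.~Zaslow, \emph{Categorical mirror symmetry: the elliptic curve}, arXiv:math/9801119.

\bibitem[Rei03]{Reineke} M.~Reineke, \emph{The Harder--Narasimhan system in quantum groups and cohomology of quiver moduli}, Invent. Math. \textbf{152} (2003), 349--368.

\bibitem[Ric19]{Richarz} T.~Richarz, \emph{Spaces with $\mathbb G_m$-action, hyperbolic localization and nearby cycles}, J. Algebraic Geom. \textbf{28} (2019).

\bibitem[Rin90]{Ringel} C.~M.~Ringel, \emph{Hall algebras and quantum groups}, Invent. Math. \textbf{101} (1990), 583--592.

\bibitem[Sei02]{Seidel} P.~Seidel, \emph{Fukaya categories and deformations}, Proceedings of the ICM (Beijing, 2002), Vol.~II, 351--360.

\bibitem[To\"e06]{Toen} B.~To\"en, \emph{Derived Hall algebras}, Duke Math. J. \textbf{135} (2006), 587--615.

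\bibitem[Yan15]{Yan} S.~Yanagida, \emph{Quantum toroidal algebras and motivic Hall algebras I. Hall algebras for singular elliptic curves}, arXiv:1504.06254.

\end{thebibliography}

\end{document}
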